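\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\DeclareMathOperator{\WS}{WS}
\DeclareMathOperator{\WA}{WA}
\DeclareMathOperator{\Mats}{S}
\DeclareMathOperator{\Mata}{A}
\DeclareMathOperator{\Vect}{span}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\urk}{urk}
\renewcommand{\setminus}{\smallsetminus}
\def\K{\mathbb{K}}
\def\calM{\mathcal{M}}
\def\calR{\mathcal{R}}
\def\calS{\mathcal{S}}
\def\calU{\mathcal{U}}
\def\calV{\mathcal{V}}
\def\calX{\mathcal{X}}
\def\calY{\mathcal{Y}}
\def\eps{\varepsilon}
\def\lcro{\mathopen{[\![}}
\def\rcro{\mathclose{]\!]}}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{lemme}[theo]{Lemma}
\newtheorem{claim}{Claim}

\title{Affine spaces of symmetric or alternating matrices with bounded rank: a short proof of the classification}
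\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\K$ be any field, and let $0\le r<n$. De Seguins Pazzis found the greatest dimension of an affine space of $n$ by $n$ symmetric (or alternating) matrices over $\K$ with rank at most $r$, together with all the spaces that reach it. We give a short proof of these theorems, including the field with two elements and all the exceptional spaces. The proof attaches a graph to the space by means of weights on the coordinates, and then moves the weights. It uses no induction on $n$ or $r$, and the only result it quotes beyond basic linear algebra is the Tutte--Berge formula.
\end{abstract}

\section{Introduction}

\subsection{The problem}

Fix a field $\K$. We write:
\begin{itemize}
\item $\Mats_n(\K)$ and $\Mata_n(\K)$ for the spaces of symmetric and of alternating $n$ by $n$ matrices (an alternating matrix is skew-symmetric with zero diagonal);
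\item $E_{i,j}$ for the matrix units, $\eps_i$ for the vectors of the standard basis, and $\Delta(M)$ for the column of diagonal entries of a square matrix $M$;
\item $\urk\calV$ for the greatest rank in a non-empty set $\calV$ of matrices;
\item $\widetilde{\calV}^{(n)}$ for the set of $n$ by $n$ matrices obtained from those of $\calV$ by appending zero rows and columns.
\end{itemize}
The sets \textbf{congruent} to $\calV$ are the sets $P\calV P^T$ with $P$ invertible.

How large can an affine space $\calS$ of symmetric or alternating matrices be if $\urk\calS\le r$, and which spaces are the largest? The model for this question is Flanders's theorem on rectangular matrices \cite{Flanders}. For linear spaces over large fields of characteristic not $2$, Meshulam \cite{M89} obtained the bound through matchings in graphs, and Loewy and Radwan \cite{LR} settled the case of equality for symmetric matrices. The complete answer is due to de Seguins Pazzis \cite{dSP}. His proof is an induction on $n$ and $r$ with many cases. It relies on an affine version of Flanders's theorem \cite{dSPaff} and on classification theorems for range-compatible maps \cite{dSPRC1,dSPRC2}. He later used the same method for linear spaces of nearly maximal dimension \cite{dSPlarge}, leaving aside symmetric matrices when $\#\K=2$.

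Meshulam \cite{M17} then found a short combinatorial proof of the bound. It does not treat the case of equality. Nor does it cover symmetric matrices when $\#\K=2$, and he asked whether that case could be handled by his approach. We show that it can, and that the approach also leads to the full classification.

\subsection{Main results}

Let $0\le r<n$ and $s:=\lfloor r/2\rfloor$. Call the lower-right $(n-s)$ by $(n-s)$ block of an $n$ by $n$ matrix its \textbf{corner}. For even $r$, the spaces $\WA_{n,r}(\K)$ and $\WS_{n,r}(\K)$ consist of the alternating, respectively symmetric, matrices with zero corner. For odd $r$, the space $\WS_{n,r}(\K)$ consists of the symmetric matrices whose corner is a multiple of $E_{1,1}$.

More spaces are needed when $\#\K=2$. For $m\ge2$, put
$$Z_m(\K):=\left\{\begin{bmatrix}P&\Delta(P)\\ \Delta(P)^T&(m-1).1_\K\end{bmatrix}\mid P\in\Mats_{m-1}(\K)\right\}.$$
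For odd $r$, let $Z'_{n,r}(\K)$ consist of the symmetric matrices with corner in $\widetilde{Z_2(\K)}^{(n-s)}$. Finally, with $a,b,c$ ranging over $\K$, define four spaces by their general elements:
$$\calU(\K):\begin{bmatrix}0&a&b&c+1\\a&0&c&0\\b&c&0&0\\c+1&0&0&0\end{bmatrix},\qquad
\calY_1(\K):\begin{bmatrix}a&b&c+1\\b&c&0\\c+1&0&0\end{bmatrix},$$
$$\calY_2(\K):\begin{bmatrix}a&b&a+b+c+1\\b&c&0\\a+b+c+1&0&c\end{bmatrix},\qquad
\calY_3(\K):\begin{bmatrix}a&b&c\\b&0&a+1\\c&a+1&0\end{bmatrix}.$$
Here are the two main theorems of \cite{dSP}, which we prove anew.

\begin{theo}[Alternating matrices]\label{alt}
Let $r=2s<n$, and let $\calS$ be an affine subspace of $\Mata_n(\K)$ with $\urk\calS\le r$. Then
$$\dim\calS\le\max\left(\binom{r+1}{2},\ \binom{s}{2}+s(n-s)\right).$$
In the case of equality, $\calS$ is congruent to $\WA_{n,r}(\K)$, to $\widetilde{\Mata_{r+1}(\K)}^{(n)}$, or, with $(n,r)=(4,2)$ and $\#\K=2$, to $\calU(\K)$.
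\end{theo}

\begin{theo}[Symmetric matrices]\label{sym}
Let $r<n$ and $s=\lfloor r/2\rfloor$, and let $\calS$ be an affine subspace of $\Mats_n(\K)$ with $\urk\calS\le r$. Then
$$\dim\calS\le\max\left(\binom{r+1}{2},\ \binom{s+1}{2}+s(n-s)+(r-2s)\right).$$
In the case of equality, $\calS$ is congruent to one of the following spaces:
\begin{enumerate}[(i)]
\item $\widetilde{\Mats_r(\K)}^{(n)}$;
\item $\WS_{n,r}(\K)$;
\item $\widetilde{\Mata_{r+1}(\K)}^{(n)}$, with $r$ even and $\K$ of characteristic $2$;
\item $\widetilde{Z_{r+1}(\K)}^{(n)}$, with $\#\K=2$;
\item $Z'_{n,r}(\K)$, with $r$ odd and $\#\K=2$;
\item $\calY_1(\K)$, $\calY_2(\K)$ or $\calY_3(\K)$, with $(n,r)=(3,2)$ and $\#\K=2$.
\end{enumerate}
\end{theo}

\subsection{Main strategy}

Give a real weight $w_i$ to each index $i$, and order the entries $(i,j)$ by $w_i+w_j$. The positions of the leading entries in the translation vector space of $\calS$ form a graph with $\dim\calS$ edges. A matching in this graph produces a matrix of large rank, so the bound reduces to a problem on graphs. This much is Meshulam's method \cite{M89,M17}. We add two ideas to it.

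First, in characteristic $2$ we place all the diagonal entries above the other ones. The matching argument then works over every field.

Second, if $\calS$ has the maximal dimension then its graph is extremal for \emph{every} choice of weights and of basis. We slide the weights until the non-edges outweigh the edges. Whenever two entries swap places in the order, one elementary congruence at most ensures that the graph changes by no more than one edge. But extremal graphs are far apart, so the graph does not change at all. In the end, the translation vector space must contain the elementary matrix of each edge other than a loop, and $\calS$ is then easy to identify. The argument is the same for alternating and symmetric matrices, for both parities of $r$, and for all fields. It leaves out only the two sizes in which $\calU(\K)$ and the $\calY_i(\K)$ occur.

Following a leading space along a path of weights is the principle of the Gr\"obner walk \cite{CKM}. Degenerations to monomial spaces have also been applied to extremal problems in the exterior algebra \cite{SW,BGW}. Corollaries \ref{extraction} and \ref{invertible} and Lemma \ref{rankone} have counterparts in \cite{dSP}, and Section \ref{looped} shortens an argument from that article. All of these are proved here.

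\subsection{Structure of the article}

Section \ref{tools} relates matchings to rank. Section \ref{bound} proves the inequalities and describes the extremal graphs. Section \ref{general} treats the case of equality, apart from the two exceptional sizes, which are settled in Section \ref{small}.

\section{Main technical tools}\label{tools}

We prove both theorems together. The symbol $\calX_n$ stands for $\Mata_n(\K)$ in the \textbf{alternating setting}, where $r$ is even, and for $\Mats_n(\K)$ in the \textbf{symmetric setting}. Throughout, $\calS$ is an affine subspace of $\calX_n$ and $S$ is its translation vector space.

\subsection{Leading graphs}

The \textbf{vertices} are the elements of $\lcro1,n\rcro$. An \textbf{edge} is a set $\{i,j\}$ of vertices, written $ij$. We allow $i=j$ in the symmetric setting only, and the edge is then a \textbf{loop}. A \textbf{graph} is a set of edges, and a \textbf{matching} is a set of pairwise disjoint edges. We let $\mu(G)$ be the greatest number of vertices covered by a matching included in $G$. The \textbf{degree} of a vertex is the number of edges of $G$ that contain it. Its greatest possible value is
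$$\delta:=\begin{cases}n-1&\text{in the alternating setting,}\\ n&\text{in the symmetric setting.}\end{cases}$$
The edges index a basis of $\calX_n$, namely $F_{ij}:=E_{i,j}\pm E_{j,i}$ for $i<j$ and $F_{ii}:=E_{i,i}$. We write $M(e)$ for the coordinate of $M$ on $F_e$.

A vector $w\in\mathbb{R}^n$ gives the edge $ij$ the \textbf{weight} $w(ij):=w_i+w_j$. If $\calM$ is a matching and $T$ is the set of vertices it covers, then
\begin{equation}\label{total}
\sum_{e\in\calM}|e|\,w(e)=2\sum_{i\in T}w_i .
\end{equation}
We call $w$ \textbf{generic} if distinct edges have distinct weights. In that case we order the edges as follows:
\begin{itemize}
\item if $\K$ has characteristic not $2$, by increasing weight;
\item if $\K$ has characteristic $2$, every loop is greater than every non-loop, and edges of the same kind are ordered by increasing weight.
\end{itemize}
The \textbf{leading edge} of a non-zero matrix $N$ is the greatest edge $e$ with $N(e)\ne0$. The leading edges of the non-zero matrices of $S$ form the \textbf{leading graph} $G$ of $\calS$ for $w$. Gaussian elimination gives two facts.
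\begin{enumerate}[(L1)]
\item The space $S$ has a basis $(N_e)_{e\in G}$ in which $N_e$ has leading edge $e$, has coordinate $1$ at $e$, and vanishes at the other edges of $G$. In particular $|G|=\dim\calS$, and $M\mapsto(M(e))_{e\in G}$ is a bijection from $\calS$ onto $\K^G$.
\item If $\Sigma$ is an initial segment of the order, then $|G\cap\Sigma|$ is the dimension of $S\cap\Vect(F_e)_{e\in\Sigma}$.
\end{enumerate}

\subsection{Matchings and rank}

\begin{lemme}\label{matching}
Every leading graph $G$ of $\calS$ satisfies $\mu(G)\le\urk\calS$.
\end{lemme}

In characteristic not $2$, and for alternating matrices, this is Meshulam's result \cite{M17}, stated there for one particular order. As he observed, it fails for $Z_2(\K)$ if the edges are ordered by weight alone.

\begin{proof}
Let $\calM\subset G$ be a matching that covers the set $T$. Choose $A\in\calS$. For $t\in\K^{\calM}$, let $p(t)$ be the principal minor of $A+\sum_{e\in\calM}t_eN_e$ indexed by $T$. We must show that $p$ takes a non-zero value.

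\smallskip
\noindent\textbf{Characteristic not $2$.}
The polynomial $p$ has degree at most $|T|=\sum_{e\in\calM}|e|$. Its coefficient on $\prod_e t_e^{|e|}$ is
$$\sum_{\sigma,\varphi}\sgn(\sigma)\prod_{i\in T}(N_{\varphi(i)})_{i,\sigma(i)},$$
where $\sigma$ is a permutation of $T$, and $\varphi:T\to\calM$ takes each value $e$ exactly $|e|$ times. In a non-zero term, $w_i+w_{\sigma(i)}\le w(\varphi(i))$ for all $i$. By \eqref{total} the two sides have the same sum over $T$, so $\varphi(i)=\{i,\sigma(i)\}$ for all $i$. Exactly one term has this property, and it equals $\pm1$. Now take the finite difference of $p$ of order $|e|$ in each variable $t_e$. The result is the constant $\pm\prod_e|e|!$, which is non-zero. Hence $p$ is not the zero function.

\smallskip
\noindent\textbf{Characteristic $2$.}
In the determinant of a symmetric matrix $B$ indexed by $T$, the terms of $\sigma$ and $\sigma^{-1}$ cancel unless $\sigma^2$ is the identity. Thus
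$$\det B=\sum_{\calM'}\ \prod_{g\in\calM'}B(g)^{|g|},$$
where $\calM'$ ranges over the matchings that cover exactly $T$. For $t\in\{0,1\}^{\calM}$, the factor of $p(t)$ attached to $g$ is $A(g)^{|g|}+\sum_e t_eN_e(g)^{|g|}$. Expand the products and sum over all such $t$. A monomial that misses a variable contributes $0$, so a term survives only if each $e\in\calM$ has been chosen in the factor of at least one $g\in\calM'$.

Consider a non-zero surviving term. If $e$ is a non-loop then $N_e$ has zero diagonal, by our choice of order, so $e$ is chosen only by non-loops. Hence $\calM'$ has at least as many non-loops as $\calM$. As both cover $T$, this gives $|\calM'|\le|\calM|$. The choices therefore form a bijection $\varphi:\calM'\to\calM$ that maps non-loops to non-loops and loops to loops. Then $w(g)\le w(\varphi(g))$ for all $g$, and \eqref{total} forces $\varphi(g)=g$. Only one term is left, and $\sum_tp(t)=1$.
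\end{proof}

\begin{cor}[Extraction]\label{extraction}
Assume that $\urk\calS\le r$, and that $S$ contains $F_e$ for every edge $e$ of a matching that covers the set $T$. Deleting the rows and columns indexed by $T$ from a matrix $A\in\calS$ leaves a matrix of rank at most $r-|T|$.
\end{cor}

\begin{proof}
Let $k$ be the rank of the remaining matrix. Being symmetric or alternating, it has an invertible principal submatrix $A_U$ indexed by a set $U$ of size $k$. Consider the principal submatrix of $A+\sum_et_eF_e$ indexed by $T\cup U$. In it, the Schur complement of $A_U$ has the form $A'+\sum_et_eF_e$, with $A'\in\calX_{|T|}$ independent of $t$. By Lemma \ref{matching} this complement is invertible for some $t$. Hence $|T|+k\le r$.
\end{proof}

\begin{cor}\label{invertible}
Let $m\ge2$. An affine function on $\Mats_m(\K)$ that vanishes at all invertible matrices is zero.
\end{cor}

\begin{proof}
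Otherwise the function is a non-zero constant on some affine hyperplane. A leading graph of this hyperplane lacks only one edge, so it includes a matching that covers all $m$ vertices: take all the loops, replacing $ii$ and $jj$ by $ij$ if $ii$ is missing. By Lemma \ref{matching}, the hyperplane contains an invertible matrix, a contradiction.
\end{proof}

\subsection{Symmetric matrices with rank at most $1$}

\begin{lemme}\label{rankone}
Let $\calR$ be an affine subspace of $\Mats_m(\K)$ with $\urk\calR\le1$. Then either $\calR\subset\K\,uu^T$ for some vector $u$, or $\#\K=2$ and $\calR$ is congruent to $\widetilde{Z_2(\K)}^{(m)}$.
\end{lemme}

\begin{proof}
If the first outcome fails, $\calR$ contains non-zero matrices $\alpha uu^T$ and $\beta vv^T$ with $u,v$ linearly independent. Any other point of the line through them has rank $2$, so $\#\K=2$. A third element $zz^T$ of $\calR$ would give $uu^T+vv^T+zz^T\in\calR$. This matrix has rank $2$ if $z\in\{0,u+v\}$, and rank $3$ if $z\notin\Vect(u,v)$. Hence $\calR=\{uu^T,vv^T\}$. A congruence brings $(u,v)$ to $(\eps_2,\eps_1+\eps_2)$, which gives $\widetilde{Z_2(\K)}^{(m)}$.
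\end{proof}

\section{The maximal dimension}\label{bound}

From now on $r<n$ and $s=\lfloor r/2\rfloor$. Set
\begin{equation}\label{phi}
\phi(t):=t\delta-\binom t2+\binom{r-2t+1}{2}=\binom{r+1}{2}+t\left(\delta-2r+\frac{3t-1}{2}\right).
\end{equation}
In both theorems, the claimed bound is $d:=\max(\phi(0),\phi(s))$. We call a graph $G$ \textbf{extremal} if $\mu(G)\le r$ and $|G|=d$.

\subsection{Graphs without large matchings}

We use the Tutte--Berge formula \cite{Berge} in the following form. \emph{Every finite simple graph $H$ has a set $T$ of vertices such that the greatest number of edges in a matching of $H$ equals $|T|+\sum_C\lfloor|C|/2\rfloor$, where $C$ ranges over the connected components of $H-T$.}

The inequality in the next lemma is due to Erd\H{o}s and Gallai \cite{EG}, and to Meshulam \cite{M89} when loops are allowed. We adapt the usual derivation from the Tutte--Berge formula, which also gives the case of equality.

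\begin{lemme}\label{graphs}
If $\mu(G)\le r$ then $|G|\le d$. If $G$ is extremal, then the vertices split into a set $I$, called the \textbf{core}, and its complement $J$, so that $G$ is one of the following:
\begin{itemize}
\item a \textbf{plain clique}: $r$ is even, $|I|=r+1$, and $G$ consists of the non-loops inside $I$;
\item a \textbf{star}: $|I|=s$, and $G$ consists of the edges that meet $I$, plus one loop in $J$ if $r$ is odd;
\item a \textbf{looped clique}: $|I|=r$, and $G$ consists of the edges inside $I$, with a loop at each vertex of $I$.
\end{itemize}
\end{lemme}

\begin{proof}
Build a simple graph $H$ as follows. Delete the loops of $G$, add a clique $Q$ of $r+1$ new vertices, and join all of $Q$ to each vertex that had a loop. A matching of $H$ covers at most $r$ old vertices, as one sees by turning its edges between old and new vertices into loops. So it has at most $r$ edges. The Tutte--Berge formula gives a set $T$ with
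\begin{equation}\label{berge}
2|T|+\sum_C2\lfloor|C|/2\rfloor\le2r .
\end{equation}
In particular $Q\not\subset T$. Let $C_0$ be the component of $H-T$ that includes $Q\setminus T$, and let $C_1,C_2,\dots$ be the others. All the looped vertices outside $T$ lie in $C_0$. Set
$$t:=|T\setminus Q|,\qquad m_0:=|C_0\setminus Q|,\qquad m_i:=2\lfloor|C_i|/2\rfloor\quad(i\ge1).$$
Since $2|T\cap Q|+2\lfloor|C_0|/2\rfloor\ge|Q|+m_0-1=r+m_0$, inequality \eqref{berge} yields $\sum_{i\ge0}m_i\le r-2t$. Hence $t\le s$.

At most $t\delta-\binom t2$ edges of $G$ meet $T$. Every other edge lies in some $C_i$, and $C_i$ includes at most $\binom{m_i+1}{2}$ edges of $G$. Therefore
$$|G|\le t\delta-\binom t2+\sum_{i\ge0}\binom{m_i+1}{2}\le\phi(t)\le d,$$
the last step by the strict convexity of $\phi$.

If $|G|=d$, then $t\in\{0,s\}$ and $G$ contains all the edges that meet $T$. Moreover, one $m_i$ equals $r-2t$, the others vanish, and $C_i$ includes exactly $\binom{m_i+1}{2}$ edges of $G$. This gives a star if $t=s$, and one of the two cliques if $t=0$.
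\end{proof}

If $\urk\calS\le r$, then (L1) and Lemmas \ref{matching} and \ref{graphs} give $\dim\calS=|G|\le d$ for any leading graph $G$. \emph{This proves the inequalities in Theorems \ref{alt} and \ref{sym}.}

\subsection{Two properties of extremal graphs}

Assume here that $r\ge2$ and $(\delta,r)\ne(3,2)$. If a star is extremal then $\phi(s)\ge\phi(0)$, which by \eqref{phi} reads $\delta\ge r+\frac{2r-3s+1}{2}$. The fraction equals $1$ if $r=2$, and exceeds $1$ otherwise. Hence
\begin{equation}\label{room}
\delta\ge r+2\quad\text{whenever a star is extremal.}
\end{equation}
Say that a vertex $a$ \textbf{dominates} a vertex $c$ in $G$ if $cy\in G$ implies $ay\in G$ for all $y\notin\{a,c\}$.

\begin{lemme}\label{apart}
Let $G$ and $G'$ be extremal graphs.
\begin{enumerate}[(a)]
\item Of any two vertices, one dominates the other in $G$.
\item If $|G\setminus G'|=1$, then $G$ and $G'$ are stars with the same core, and they differ only by their loop in $J$.
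\end{enumerate}
\end{lemme}

\begin{proof}
(a) A vertex of $I$ dominates every other vertex, and two vertices of $J$ dominate each other.

(b) The degrees of a vertex in $G$ and in $G'$ differ by at most $1$. In a clique, the degrees are $r$ on the core and $0$ elsewhere. In a star, they are $\delta\ge r+2$ on the core and at most $s+1\le r$ elsewhere. So if one of the two graphs is a star, the other is a star with the same core. If both were cliques they would have the same core, since $r\ge2$, and they would be equal.
\end{proof}

\section{Spaces with the maximal dimension: the general case}\label{general}

For the rest of the article, $\urk\calS\le r$ and $\dim\calS=d$. Thus \emph{every leading graph of every space congruent to $\calS$ is extremal.} The case $r=0$ is trivial, and the case $r=1$ is Lemma \ref{rankone}. In this section we assume that $r\ge2$ and $(\delta,r)\ne(3,2)$.

\subsection{Moving the weights}

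\begin{prop}\label{walk}
After a congruence, $\calS$ has a leading graph $G$ such that $F_e\in S$ for every non-loop $e\in G$. In the symmetric setting with characteristic not $2$, we can also require that $G$ is not a plain clique.
\end{prop}

\begin{proof}
Choose real numbers $w_1>\dots>w_n$ that are linearly independent over $\mathbb{Q}$. Let $G$ be the leading graph for $w$, with core $I$ and $J:=\lcro1,n\rcro\setminus I$. In the symmetric setting with characteristic not $2$, we first apply a congruence so that some matrix of $S$ has a non-zero $(1,1)$ entry. Then $G$ contains the loop $11$ and is not a plain clique.

For $t\ge0$, let $w^t$ be obtained from $w$ by adding $t$ to $w_j$ for each $j\in J$. The vector $w^t$ is generic except at finitely many positive \textbf{critical} values of $t$. The order of the edges can change only at these values.

\begin{claim}\label{cross}
Assume that $G$ is the leading graph just before a critical value $\tau$. Then, after a congruence, $G$ is also the leading graph just after $\tau$.
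\end{claim}

Let $G'$ denote the leading graph just after $\tau$. Call two distinct edges \textbf{tied} if they have the same weight for $w^\tau$. For real $h$, the edges of weight at most $h$ for $w^\tau$ form an initial segment of both the order before $\tau$ and the order after $\tau$. (In characteristic $2$, use instead the non-loops of weight at most $h$, and all the non-loops together with the loops of weight at most $h$.) By (L2), it follows that
\begin{equation}\label{count}
\text{$G$ and $G'$ have equally many edges of each weight for $w^\tau$.}
\end{equation}
Two loops in $J$ are never tied. By \eqref{count} and Lemma \ref{apart}(b), we therefore cannot have $|G\setminus G'|=1$. So it suffices to arrange that $|G\setminus G'|\le1$.

The vectors $z\in\mathbb{Q}^n$ with $\sum_iz_iw_i^\tau=0$ form a space of dimension at most $1$, because those with $\sum_{j\in J}z_j=0$ satisfy $\sum_iz_iw_i=0$ and so vanish. Two tied edges $ij$ and $kl$ give such a relation, namely $z=\eps_i+\eps_j-\eps_k-\eps_l$. There are two cases.

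\smallskip
\noindent\textbf{The numbers $w_i^\tau$ are pairwise distinct.}
Tied edges are then disjoint, so they are the supports of the positive and negative parts of their relation. Hence there is only one tied pair, and $|G\setminus G'|\le1$ by \eqref{count}.

\smallskip
\noindent\textbf{We have $w_a^\tau=w_c^\tau$ for some $a\ne c$.}
We can take $a\in I$ and $c\in J$, so that $w_c^t<w_a^t$ for $t<\tau$. Every relation is a multiple of $\eps_a-\eps_c$. The classes of tied edges are therefore the pairs $\{ay,cy\}$ with $y\notin\{a,c\}$ and, in the symmetric setting, the triple $\{aa,ac,cc\}$.

Choose $b\notin\{a,c\}$ with $ab\in G$ and $cb\notin G$: take $b\in I$ if $G$ is a clique, and $b\in J$ if it is a star. Let $N\in S$ have leading edge $ab$ just before $\tau$. Apply to $\calS$ the congruence that subtracts $\lambda$ times row $a$ from row $c$, and likewise for columns, with $\lambda$ chosen to make $N(cb)$ vanish. In any matrix, this operation alters the coordinate at an edge only by multiples of coordinates at edges that are greater just before $\tau$. (The coordinate at $ac$ enters the one at $cc$ with a factor $2\lambda$, which is zero in characteristic $2$.) So $G$ is still the leading graph just before $\tau$, and \eqref{count} holds for the new $G'$.

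The only edge that overtakes $ab$ at $\tau$ is $cb$, and now $N(cb)=0$. Hence $ab\in G'$, and $cb\notin G'$ by \eqref{count}. By Lemma \ref{apart}(a), the vertex $a$ dominates $c$ in both $G$ and $G'$. Together with \eqref{count}, this shows that $G$ and $G'$ agree on every pair $\{ay,cy\}$. They can thus differ only on $\{aa,ac,cc\}$, where they have equally many edges. So $|G\setminus G'|\le1$, and Claim \ref{cross} is proved.

\smallskip
Applying the claim at each critical value in turn, we make $G$ the leading graph for all large $t$. Let $e\in G$ be a non-loop, and let $f\notin G$ be an edge. Then $f$ has more endpoints in $J$ than $e$ has, counted with multiplicity, unless $G$ is a plain clique and $f$ is a loop. The latter can happen only in characteristic $2$. In either case, $f$ is greater than $e$ for large $t$. The matrix $N_e$ of (L1) therefore vanishes at all edges outside $G$, which means that $N_e=F_e$.
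\end{proof}

We now take $\calS$ and $G$ as in Proposition \ref{walk}, and we permute the coordinates so that $I=\lcro1,|I|\rcro$.

\subsection{Case 1: $G$ is a plain clique}

Here $S=\widetilde{\Mata_{r+1}(\K)}^{(n)}$, and in the symmetric setting $\K$ has characteristic $2$. Let $A\in\calS$ and $a\in I$. Some matching in $G$ covers exactly the $r$ vertices of $I\setminus\{a\}$. By Corollary \ref{extraction}, the principal submatrix of $A$ indexed by $J\cup\{a\}$ is zero. As $a$ is arbitrary, $A\in S$. Hence $\calS=\widetilde{\Mata_{r+1}(\K)}^{(n)}$.

\subsection{Case 2: $G$ is a star}

Here $S$ contains $F_{aj}$ for all $a\in I$ and $j\in J$. This property survives any change of the last $n-s$ coordinates. By \eqref{room} we have $|J|\ge s+2$, so $I$ can be matched into $J$ while avoiding any two given vertices. By Corollary \ref{extraction}, the corner of a matrix of $\calS$, seen as a bilinear form, has rank at most $r-2s$ on every plane of $\K^{n-s}$.

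If $r$ is even, all the corners vanish. Comparing dimensions, we get $\calS=\WA_{n,r}(\K)$ or $\calS=\WS_{n,r}(\K)$, according to the setting.

If $r$ is odd, all the corners have rank at most $1$. Indeed, a symmetric form is an orthogonal sum of lines and of non-degenerate planes, so it has a non-degenerate plane as soon as its rank is at least $2$. By Lemma \ref{rankone}, the space $\calS$ is congruent to a subspace of $\WS_{n,r}(\K)$ or, with $\#\K=2$, of $Z'_{n,r}(\K)$. Both have dimension $\phi(s)=\dim\calS$, which gives outcome (ii) or (v).

\subsection{Case 3: $G$ is a looped clique}\label{looped}

We are in the symmetric setting. Moreover $r\ge3$, since for $r=2$ and $\delta>3$ we have $\phi(1)>\phi(0)$. By (L1), there are affine maps $C$ and $D$ such that $\calS$ consists of the matrices
$$M_P=\begin{bmatrix}P&C(P)\\C(P)^T&D(P)\end{bmatrix},\qquad P\in\Mats_r(\K).$$
By Proposition \ref{walk}, $C(P)$ depends only on the diagonal of $P$.

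Fix a non-zero $x\in\K^r$. The matrices $P$ with $Px=0$ form a copy of $\Mats_{r-1}(\K)$. If such a $P$ has rank $r-1$, then $x^TC(P)=0$. Otherwise the range of $M_P$ would project onto $\K^r$ and would also contain the non-zero vector $(0,C(P)^Tx)$, so $M_P$ would have rank greater than $r$. By Corollary \ref{invertible}, we get $x^TC(P)=0$ whenever $Px=0$. In other words, the columns of $C(P)$ lie in the range of $P$.

In particular, $C$ is linear, and $C(F_{aa})=\eps_ay_a^T$ for some $y_a\in\K^{n-r}$. Let $a\ne b$ and $\lambda\in\K$, and put $u:=\eps_a+\lambda\eps_b$. The columns of $C(uu^T)=\eps_ay_a^T+\lambda^2\eps_by_b^T$ are multiples of $u$, so $\lambda^2y_b=\lambda y_a$. Thus all the $y_a$ equal one vector $y$, which is zero unless $\#\K=2$, and
$$C(P)=\Delta(P)\,y^T .$$
For invertible $P$, the Schur complement of $P$ in $M_P$ vanishes, so
$$D(P)=\bigl(\Delta(P)^TP^{-1}\Delta(P)\bigr)\,yy^T .$$
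When $\#\K=2$, we have $\Delta(P)^TP^{-1}\Delta(P)=\Delta(P^{-1})^T\Delta(P)=\tr(P^{-1}P)=r.1_\K$. Hence, over any field, $D(P)=r\,yy^T$ for all invertible $P$, and so for all $P$ by Corollary \ref{invertible}. If $y=0$ we have outcome (i). Otherwise $\#\K=2$, and a change of the last $n-r$ coordinates makes $y=\eps_1$, which gives outcome (iv).

\section{Spaces with the maximal dimension: the exceptional sizes}\label{small}

It remains to treat $(\delta,r)=(3,2)$, where $\dim\calS=3$.

\subsection{Alternating $4$ by $4$ matrices}

The Pfaffian $q(M)=m_{1,2}m_{3,4}-m_{1,3}m_{2,4}+m_{1,4}m_{2,3}$ vanishes on $\calS$. Let $\beta$ be its polar form. Expanding $q(M+N)=0$ gives $q(N)=-\beta(M,N)$ for all $M\in\calS$ and $N\in S$. So $q$ is linear on $S$. It therefore vanishes on a plane $S'\subset S$, and $\beta(\calS,S')=0$.

Two matrices that span $S'$ have rank $2$, and so does their sum. Hence their ranges meet in a line, and after a congruence $S'=\Vect(F_{12},F_{13})$. Then $m_{3,4}=m_{2,4}=0$ on $\calS$. The entries $m_{1,2}$ and $m_{1,3}$ are free, while $(m_{1,4},m_{2,3})$ ranges over an affine line on which $m_{1,4}m_{2,3}=0$. Such a line is one of the two axes, or else $\#\K=2$ and it is $\{(1,0),(0,1)\}$. We obtain $\WA_{4,2}(\K)$, $\widetilde{\Mata_3(\K)}^{(4)}$ or $\calU(\K)$. This completes the proof of Theorem \ref{alt}.

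\subsection{Symmetric $3$ by $3$ matrices}

\begin{claim}
After a congruence, the $(3,3)$ entry vanishes on $\calS$.
\end{claim}

\begin{proof}
If $S$ contains a matrix congruent to $F_{12}$, the claim follows from Corollary \ref{extraction}. This is always so in characteristic $2$: by Lemma \ref{matching} a leading graph cannot consist of three loops, so $S$ contains a non-zero alternating matrix.

Assume now that the characteristic is not $2$. Suppose first that some non-zero $N\in S$ has a zero upper-left $2$ by $2$ block, so that $N=\eps_3v^T+v\eps_3^T$ for some $v$. If $v\notin\K\eps_3$, then $N$ is congruent to $F_{12}$. Otherwise $F_{33}\in S$. By Corollary \ref{extraction} and Lemma \ref{rankone}, the upper-left blocks of the matrices of $\calS$ are then multiples of one matrix $uu^T$. They have a common non-zero isotropic vector, and the claim follows.

In the remaining case, $\calS$ consists of matrices $M_P$ as in Section \ref{looped}, with $P\in\Mats_2(\K)$. For $u\ne0$ and $\lambda\neq0$, the singularity of $M_{\lambda uu^T}$ gives $C(\lambda uu^T)\in\K u$. As $C$ is affine and $\#\K>2$, this also holds for $\lambda=0$, so $C(0)=0$. For any $Y\in\K^2$, a congruence replaces $C(P)$ with $C(P)-PY$. We can thus assume that $C(F_{11})=C(F_{22})=0$. Taking $u=\eps_1\pm\eps_2$ then gives $C(F_{12})=0$. So $C=0$ and $D(P)\det P=0$, whence $D=0$ by Corollary \ref{invertible}.
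\end{proof}

Every matrix of $\calS$ now has the form
$$\begin{bmatrix}a&b&p\\b&c&q\\p&q&0\end{bmatrix}\qquad\text{with}\qquad\ell_{p,q}(a,b,c):=aq^2-2bpq+cp^2=0 .$$
Let $L\subset\K^2$ be the affine space of the values of $(p,q)$. Let $S'$ be the space of the triples $(a,b,c)$ that come from the matrices of $S$ with $p=q=0$. Then $\dim L+\dim S'=3$, and $\ell_{p,q}$ vanishes on $S'$ for all $(p,q)\in L$. Since $\ell_{p,q}(x^2,xy,y^2)=(xq-yp)^2$, the form $\ell_{p,q}$ is non-zero for $(p,q)\ne0$, and its kernel determines $(p,q)$ up to a scalar.

\smallskip
\noindent\textbf{Case 1: $\dim L=0$.}
Then $S'=\K^3$, so $L=\{0\}$ and $\calS=\widetilde{\Mats_2(\K)}^{(3)}$.

\smallskip
\noindent\textbf{Case 2: $\dim L=1$.}
The plane $S'$ is the kernel of $\ell_{p,q}$ for every non-zero point of $L$. These points are thus proportional, and $L$ passes through $0$. After a change of the first two coordinates, $L$ has equation $q=0$ and $S'$ has equation $c=0$. So $a,b,p$ are free, and $c$ is an affine function of $p$ with $cp^2=0$. Either $c=0$, which gives $\WS_{3,2}(\K)$, or $\#\K=2$ and $c=p+1$, which gives $\calY_1(\K)$.

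\smallskip
\noindent\textbf{Case 3: $\dim L=2$.}
On the line $S'$ we have $a=c=2b=0$, so $\K$ has characteristic $2$. The entries $b,p,q$ are free, and $a,c$ are affine functions of $(p,q)$ with $aq^2=cp^2$.

If $\#\K>2$, then $a$ vanishes on the line $p=0$, and $c$ vanishes on the line $q=0$. Thus $a=\alpha p$ and $c=\gamma q$, with $\alpha q=\gamma$ for all $q\ne0$. Hence $\alpha=\gamma=0$ and $\calS=\Mata_3(\K)$.

If $\#\K=2$, the condition says that $a(0,1)=c(1,0)=0$ and $a(1,1)=c(1,1)$. In other words, for some scalars $a_0,c_0,\alpha$,
$$a=a_0(1+q)+\alpha p,\qquad c=c_0(1+p)+\alpha q .$$
Over this field $\Delta(gPg^T)=g\,\Delta(P)$. After a change of the first two coordinates, we can therefore assume that $(a_0,c_0)$ is $(0,0)$ or $(1,0)$. This leaves four possibilities:
$$\begin{array}{c|cccc}
(a,c)&(0,0)&(p,q)&(q+1,0)&(p+q+1,q)\\ \hline
\text{space}&\Mata_3(\K)&Z_3(\K)&\calY_3(\K)&\calY_2(\K)
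\end{array}$$
The first three are equalities. For the last one, add the second row and column to the third ones. This completes the proof of Theorem \ref{sym}.

\end{document}
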